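\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Hem}{\mathcal{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Quasi-ancient curvature flows on the sphere]
{A short proof of the classification of quasi-ancient curvature flows on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bryan, Ivaki and Scheuer proved that a convex, quasi-ancient solution of a weakly
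parabolic curvature flow in $\Sph^{n+1}$ consists of geodesic spheres, provided
its mean curvature stays bounded backwards in time. We give a short,
self-contained proof under the same hypotheses. It rests on the observation that
a spherical convex body is mapped into itself when the sphere is folded onto a
hemisphere centered at any point of the body. Only elementary convexity and
calculus are used.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $M^n$, $n\geq1$, be a closed, connected manifold. This note concerns convex
hypersurfaces $M_t=x(t,M^n)$ of the unit sphere which move according to
\begin{equation}\label{eq:flow}
\partial_tx=-F\nu,\qquad x\colon(-T,0)\times M^n\to\Sph^{n+1}.
\end{equation}
Here $\nu$ denotes the outward unit normal, and the speed $F$ is evaluated at the
principal curvatures $\kappa=(\kappa_1,\dots,\kappa_n)$. The standing hypotheses
on $F$ are those of \cite{BIS}.

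\begin{ass}\label{ass:F}
The function $F$ is symmetric, smooth and positive on $\Gamma_+=(0,\infty)^n$ and
is non-decreasing in each variable. It extends continuously to $\bar\Gamma_+$,
with $F(0)=0$.
\end{ass}

A solution is called \emph{quasi-ancient} if it lives as long as the maximal flow
of strictly convex geodesic spheres; see Definition~\ref{def:quasi}. Depending on
$F$, this lifespan may be finite or infinite. Our purpose is to give a simple
proof of the following result of Bryan, Ivaki and Scheuer, in which
$H=\kappa_1+\dots+\kappa_n$.

\begin{thm}[{\cite[Theorem 1.2]{BIS}}]\label{thm:main}
Under Assumption~\ref{ass:F}, consider a smooth, convex, quasi-ancient solution
of \eqref{eq:flow} with
\[
\limsup_{t\to-T}\max_{M_t}H<\infty.
\]
If at least one of the conditions
\begin{enumerate}[(i)]
\item every $M_t$ is strictly convex,
\item $F\in C^1(\bar\Gamma_+)$
\end{enumerate}
holds, then the $M_t$ are geodesic spheres with a common center.
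\end{thm}

For special speeds, short proofs are available: see \cite[Theorem 6.1]{HS} for
the mean curvature flow and \cite[Section 4]{BIS} for certain $1$-homogeneous
speeds. To our knowledge, the only earlier proof for general $F$ is the one in
\cite[Sections 5 and 6]{BIS}. Its plan, which goes back to Bryan and Louie
\cite{BL} and Bryan and Ivaki \cite{BI}, is to show that the flow emanates from
an equator and then to apply Aleksandrov reflection. We keep this plan and
shorten both steps.

In \cite{BIS} the backwards limit is identified by means of stereographic
projection, Blaschke's rolling theorem, $C^2$-estimates for radial graphs and a
rigidity theorem of Makowski and Scheuer \cite{MS}. Here a single gradient
estimate for height functions, Lemma~\ref{lem:gradient}, takes the place of all
of these.

The larger saving is in the reflection argument. In \cite{BIS} it is started
from the $C^1$-closeness of $M_t$ to the equator, and is continued by comparing
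$M_t$ and its mirror image as graphs over a moving domain. Our observation is
that no estimate is needed to start it. If $y$ and $V$ are unit vectors with
$\ip yV<0$, then the mirror image of $y$ in $V^\perp$ is
\[
y+2|\ip yV|V,
\]
and this point lies in every convex cone containing $y$ and $V$. So the
reflection property holds as long as $V$ is enclosed by $M_t$. We carry it to all
later times by reflecting an inner parallel body, which rules out contact on the
mirror. Neither a representation over the equator nor convergence of derivatives
is required.

Several ingredients are borrowed. Parabolic Aleksandrov reflection is due to Chow
and Gulliver \cite{CG1,CG2}; see \cite{BEM} for a recent version in hyperbolic
space. Risa and Sinestrari \cite{RS} used it to show that strictly parabolic
expanding flows in Euclidean space which come out of a point are round. Our
starting condition is dual to theirs, since $V$ belongs to a spherical convex
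body exactly when the polar body lies on the far side of $V^\perp$. We take the
language of folding maps from \cite{BCD}, and the final characterization of balls
is standard in two-point symmetrization, cf.~\cite{BT}.

The note is organized as follows. Section~\ref{sec:prelim} fixes conventions and
records the comparison at a point of contact. Section~\ref{sec:quasi} shows that
the backwards limit of a quasi-ancient solution contains antipodal points, and
Section~\ref{sec:rigidity} deduces that it is a hemisphere when $H$ is bounded.
Section~\ref{sec:reflection} contains the reflection argument and the proof of
Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

We regard $\Sph^{n+1}$ as a subset of $\R^{n+2}$ and write
$\Hem(a)=\{y\in\Sph^{n+1}\colon\ip ya\geq0\}$ for the closed hemisphere with
center $a\in\Sph^{n+1}$. A \emph{convex body} is the intersection of $\Sph^{n+1}$
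with a closed convex cone which has interior points and is not all of $\R^{n+2}$.
It is the closure of its interior and, by the separation theorem, the
intersection of the closed hemispheres containing it.

A solution of \eqref{eq:flow} is \emph{convex} if each $x(t,\cdot)$ is an
embedding onto the boundary of a convex body $\hat M_t$ with outward normal
$\nu$. Then $\kappa\in\bar\Gamma_+$, and \emph{strictly convex} means
$\kappa\in\Gamma_+$.\footnote{For $n\geq2$ it would be enough to ask for
immersions with $\kappa\in\bar\Gamma_+$. By \cite[Theorem 1.1]{CW}, which is used
in the same way in \cite{BIS}, such an immersion is an embedding, and its image
is either an equator or the boundary of a convex body in an open hemisphere.}
Since $F\geq0$, the bodies $\hat M_t$ are non-increasing in $t$.

By a \emph{smooth family of domains} we mean compact domains in $\Sph^{n+1}$
whose boundaries are given by a smooth family of embeddings $x$, with smoothly
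varying outward normal $\nu$. The \emph{inward speed} $s=-\ip{\partial_tx}{\nu}$
does not depend on the parametrization. We need the maximum principle only in the
following familiar form.

\begin{lemma}\label{lem:contact}
Let $A_t$ and $B_t$, $t\in[t_0,t_*]$, $t_0<t_*$, be smooth families of domains
whose boundaries have non-negative principal curvatures. Let $U\subset\Sph^{n+1}$
be open and suppose that $A_t\cap U\subset B_t$ for all $t$. If
$z\in U\cap A_{t_*}\cap\partial B_{t_*}$, then $z\in\partial A_{t_*}$, and at
$(t_*,z)$ we have
\[
s^A-F(\kappa^A)\leq s^B-F(\kappa^B).
\]
\end{lemma}

\begin{proof}
The inclusion forces $z\in\partial A_{t_*}$, and the two inward normals at $z$
agree. Take normal coordinates $(\xi,\eta)\in\R^n\times\R$ at $z$, with the
$\eta$-axis along the inward normal. Near $(t_*,z)$ the two domains are given by
$\eta\geq f^A(t,\xi)$ and $\eta\geq f^B(t,\xi)$. The function $f^A-f^B$ is
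non-negative for $t\leq t_*$ and vanishes at $(t_*,0)$. Hence at this point
\[
s^A=\partial_tf^A\leq\partial_tf^B=s^B,\qquad D^2_\xi f^A\geq D^2_\xi f^B.
\]
These Hessians are the second fundamental forms at $z$. So the principal
curvatures, listed in increasing order, satisfy $\kappa^A_i\geq\kappa^B_i$, and
$F(\kappa^A)\geq F(\kappa^B)$.
\end{proof}

\section{Quasi-ancient Solutions}\label{sec:quasi}

Under \eqref{eq:flow}, the radius $r\in(0,\pi/2)$ of a geodesic sphere satisfies
$\dot r=-\varphi(r)$, where $\varphi(r)=F(\cot r,\dots,\cot r)$ is positive and
non-increasing. A sphere of radius $r$ therefore collapses after the finite time
\[
\tau(r)=\int_0^r\frac{d\sigma}{\varphi(\sigma)},
\]
and the maximal flow of strictly convex spheres has lifespan
$T_S=\tau(\pi/2)\in(0,\infty]$.

\begin{defn}[\cite{BIS}]\label{def:quasi}
The \emph{quasi-ancient} solutions of \eqref{eq:flow} are the convex solutions
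with $T=T_S$, together with the static equators.
\end{defn}

The \emph{backwards limit} of a convex solution is the set
\[
\hat M_{-T}=\overline{\bigcup_{-T<t<0}\hat M_t}.
\]
It is a convex body. Indeed, a nested union of convex cones is a convex cone, and
the sets $\{a\colon\hat M_t\subset\Hem(a)\}$ are non-empty, compact and nested,
so that one closed hemisphere contains every $\hat M_t$.

The lifespan enters only through a comparison with spheres, as in
\cite[Section 3]{BIS}.

\begin{lemma}\label{lem:antipodal}
The backwards limit of a quasi-ancient solution contains a pair of antipodal
points.
\end{lemma}

\begin{proof}
This is clear for a static equator, so let $T=T_S$ and suppose there is no such
pair. Then the origin is not in the Euclidean convex hull of $\hat M_{-T}$,
because a relation $\sum c_iy_i=0$ with $c_i>0$ and $y_i\in\hat M_{-T}$ would
give $-y_1\in\hat M_{-T}$. Separating this compact hull from the origin, we find
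a geodesic ball of radius $r_0<\pi/2$ which contains $\hat M_{-T}$ in its
interior.

As $\tau(r_0)<T$, we can choose $\theta\in(0,1)$ and $t_0>-T$ with
$t_0+\tau(r_0)/\theta<0$. Let $B_t$ be the concentric closed balls whose radii
solve
\[
\dot r=-\theta\varphi(r),\qquad r(t_0)=r_0.
\]
They shrink to a point at the negative time $t_0+\tau(r_0)/\theta$. Before that,
there must be a first time $t_*>t_0$ at which $\partial B_t$ meets $\hat M_t$.
Lemma~\ref{lem:contact} with $A_t=\hat M_t$ and $U=\Sph^{n+1}$ gives
$0\leq(\theta-1)\varphi(r(t_*))$, which is false.
\end{proof}

\section{Rigidity of the Backwards Limit}\label{sec:rigidity}

In this section we use the bound on $H$. The next lemma is the classical gradient
estimate for non-negative functions, cf.~\cite{Gl}, applied to a height function.

\begin{lemma}\label{lem:gradient}
Let $M\subset\Hem(a)$ be a smooth, closed, convex hypersurface with
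$H\leq\Lambda$, where $\Lambda>0$. Then at every point $x\in M$,
\[
1-\ip\nu a^2\leq(1+2\Lambda)\ip xa.
\]
\end{lemma}

\begin{proof}
Let $g$ be the induced metric and $h$ the second fundamental form, so that
$0\leq h\leq\Lambda g$. The function $u=\ip xa$ takes values in $[0,1]$, and the
Gauss formula gives
\[
\nabla^2u=-ug-\ip\nu ah\leq\Lambda g.
\]
Following the geodesic of $M$ with initial velocity $-\nabla u(x)/\Lambda$ for
unit time, we obtain from Taylor's formula
\[
0\leq u(x)-\frac{|\nabla u(x)|^2}{2\Lambda}.
\]
Since $a=ux+\nabla u+\ip\nu a\nu$ is a unit vector, we conclude that
\[
1-\ip\nu a^2=u^2+|\nabla u|^2\leq(1+2\Lambda)u.\qedhere
\]
\end{proof}

As in \cite{MS}, rigidity comes from looking at a pair of antipodal points.

\begin{thm}\label{thm:limit}
If a quasi-ancient solution satisfies $\limsup_{t\to-T}\max_{M_t}H<\infty$, then
$\hat M_{-T}$ is a closed hemisphere.
\end{thm}

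\begin{proof}
Choose $\Lambda>0$ and $t_j\to-T$ with $H\leq\Lambda$ on $M_{t_j}$. By
Lemma~\ref{lem:antipodal} there is a point $p$ with $\pm p\in\hat M_{-T}$. Then
$\ip pa=0$ whenever $\hat M_{-T}\subset\Hem(a)$. In particular, $p$ is not an
interior point of any $\hat M_t$, so a point $x_j\in\hat M_{t_j}$ nearest to $p$
lies on $M_{t_j}$. As the bodies are nested, $x_j\to p$. Passing to a
subsequence, we may assume that the normals $\nu_j$ of $M_{t_j}$ at $x_j$
converge to a unit vector $\nu_*$.

Let $\Hem(a)$ be any hemisphere containing $\hat M_{-T}$. By
Lemma~\ref{lem:gradient},
\[
1-\ip{\nu_j}a^2\leq(1+2\Lambda)\ip{x_j}a\to0,
\]
and hence $a=\pm\nu_*$. Only one sign can occur, because $\hat M_{-T}$ has
interior points. Thus the convex body $\hat M_{-T}$ lies in exactly one closed
hemisphere, and so it equals that hemisphere.
\end{proof}

\section{Folding and Classification}\label{sec:reflection}

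\subsection{Folding convex bodies}
For $V\in\Sph^{n+1}$, let $R_V(y)=y-2\ip yVV$ be the reflection in $V^\perp$. The
\emph{folding map} $\pi_V\colon\Sph^{n+1}\to\Hem(V)$ is the identity on $\Hem(V)$
and equals $R_V$ elsewhere. That is,
\begin{equation}\label{eq:fold}
\pi_V(y)=y+2\max\{0,-\ip yV\}\,V,
\end{equation}
which is continuous in $(V,y)$.

\begin{lemma}\label{lem:fold}
If $\hat M$ is a convex body and $V\in\hat M$, then $\pi_V(\hat M)\subset\hat M$
and $\pi_V(\inte\hat M)\subset\inte\hat M$.
\end{lemma}

\begin{proof}
The cone $C$ over $\hat M$ satisfies $C+C\subset C$, and hence
$\inte C+C\subset\inte C$. By \eqref{eq:fold}, $\pi_V(y)\in y+C$.
\end{proof}

\subsection{Folding curvature flows}
We now show that $\hat M_t$ continues to be folded into itself after the
hypersurface has moved past $V$.

\begin{prop}\label{prop:fold}
Consider a smooth, convex solution of \eqref{eq:flow} which satisfies {\rm(i)} or
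{\rm(ii)} of Theorem~\ref{thm:main}. Then
\[
\pi_V(\hat M_t)\subset\hat M_t\qquad
\text{for all }V\in\hat M_{-T}\text{ and all }t\in(-T,0).
\]
\end{prop}

\begin{proof}
By continuity in $V$, we may assume that $V\in\hat M_{t_0}$ for some
$t_0\in(-T,0)$. For $t\leq t_0$ we have $V\in\hat M_t$, and Lemma~\ref{lem:fold}
applies. So fix $t_1\in(t_0,0)$; from now on, $t\in[t_0,t_1]$.

We first construct a barrier from the inner parallel bodies
\[
\hat M_t^\rho=\{y\in\hat M_t\colon\dist(y,M_t)\geq\rho\}.
\]
Since $[t_0,t_1]\times M^n$ is compact, there is $\rho_0>0$ such that these are
smooth domains for $0<\rho\leq\rho_0$, with boundary embedding, outward normal
and principal curvatures
\[
x^\rho=x\cos\rho-\nu\sin\rho,\qquad
\nu^\rho=x\sin\rho+\nu\cos\rho,\qquad
\kappa_i^\rho=\frac{\kappa_i+\tan\rho}{1-\kappa_i\tan\rho},
\]
and such that $\kappa_i\leq\kappa_i^\rho\leq\kappa_i+c\rho$ for a constant $c$.
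All the vectors $\kappa$ and $\kappa^\rho$ lie in one cube $[\alpha,\beta]^n$,
where we can take $\alpha>0$ in case (i) and $\alpha=0$ in case (ii). In either
case $F$ is Lipschitz on this cube, so there is $\lambda>0$ with
\begin{equation}\label{eq:lip}
F(\kappa^\rho)<F(\kappa)+\lambda\rho\qquad\text{for }0<\rho\leq\rho_0.
\end{equation}
Given $0<\varepsilon\leq\rho_0$, we use the customary exponential weight and put
\[
\rho(t)=\varepsilon\exp(\lambda t)\leq\rho_0,\qquad A_t=\hat M_t^{\rho(t)}.
\]
Since $\ip{\partial_t\nu}{\nu}=0$ and
$\ip{\partial_t\nu}{x}=-\ip{\nu}{\partial_tx}=F(\kappa)$, the inward speed of
$A_t$ is
\begin{equation}\label{eq:strict}
s^A=\ip{F(\kappa)\nu\cos\rho+\partial_t\nu\sin\rho+\dot\rho\,\nu^\rho}{\nu^\rho}
=F(\kappa)+\lambda\rho>F(\kappa^A),
\end{equation}
by \eqref{eq:lip}. As $R_V$ is an isometry, the family $R_V(A_t)$ satisfies the
same strict inequality.

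We claim that
\begin{equation}\label{eq:claim}
\pi_V(A_t)\subset\inte\hat M_t\qquad\text{for all }t\in[t_0,t_1].
\end{equation}
This holds at $t_0$ by Lemma~\ref{lem:fold}. Suppose it fails for the first time
at $t_*\in(t_0,t_1]$. Then $\pi_V(A_t)\subset\hat M_t$ for $t\leq t_*$, and there
is $y\in A_{t_*}$ with $z=\pi_V(y)\in M_{t_*}$. Since $A_{t_*}$ is disjoint from
$M_{t_*}$, we have $z\neq y$. Therefore $z=R_V(y)$, and $z$ lies in the
\emph{open} hemisphere $U=\inte\Hem(V)$. Moreover,
\[
R_V(A_t)\cap U\subset\pi_V(A_t)\subset\hat M_t\qquad\text{for }t\in[t_0,t_*].
\]
Lemma~\ref{lem:contact}, applied to $R_V(A_t)$ and $\hat M_t$, now gives
$s^A-F(\kappa^A)\leq0$ at $(t_*,y)$. This contradicts \eqref{eq:strict} and
proves \eqref{eq:claim}.

Letting $\varepsilon\to0$ we get $\pi_V(\inte\hat M_{t_1})\subset\hat M_{t_1}$,
and the proposition follows by taking closures.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
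By Theorem~\ref{thm:limit}, $\hat M_{-T}=\Hem(e)$ for some $e\in\Sph^{n+1}$. Fix
$t\in(-T,0)$, and let $y$ be a point of $\hat M_t$ farthest from $e$. Let
$z\neq y$ be any point of $\Sph^{n+1}$ with $\ip ze\geq\ip ye$. Then
\[
V=\frac{z-y}{|z-y|}\in\Hem(e)\qquad\text{and}\qquad\ip yV=-\frac{|z-y|}{2},
\]
so that $z=\pi_V(y)$. Proposition~\ref{prop:fold} gives $z\in\hat M_t$. Hence
\[
\hat M_t=\{z\in\Sph^{n+1}\colon\ip ze\geq\ip ye\},
\]
and $M_t$ is a geodesic sphere with center $e$.
\end{proof}

\begin{rem}
The bound on $H$ was used only in Theorem~\ref{thm:limit}, and there only along
one sequence of times. Thus $\limsup$ may be replaced by $\liminf$ in
Theorem~\ref{thm:main}. With no bound on $H$ at all, a quasi-ancient solution
satisfying (i) or (ii) still has a hyperplane of symmetry: if
$\pm p\in\hat M_{-T}$ are given by Lemma~\ref{lem:antipodal}, then
Proposition~\ref{prop:fold} yields
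$R_p(\hat M_t)\subset\pi_p(\hat M_t)\cup\pi_{-p}(\hat M_t)\subset\hat M_t$ for
every $t$.
\end{rem}

\end{document}
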